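\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theon}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\ran}{\mathrm{an}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tH}{\widetilde{\mathscr{H}}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

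\title{\textbf{A short proof of the non-archimedean Calabi-Yau theorem for totally degenerate abelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Liu's Calabi-Yau theorem for totally
degenerate abelian varieties, including regularity and uniqueness. The
non-archimedean part rests on one formula for the mass of a
Fubini-Study metric at a point. The analytic part rests on the maximum
principle and linear elliptic theory.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}
\label{sec_intro}

By the work of Calabi and Yau \cite{Ya}, a positive metric on an ample
line bundle over a compact complex manifold is determined up to a scalar
by its volume form, and every volume form of the correct total mass
occurs. Over a non-archimedean field, the role of the volume form is
played by Chambert-Loir's measure $c_1(L,\|\;\|)^{\wedge d}$ on the
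Berkovich space \cite{Ch}, and one can again ask for existence and
uniqueness of a metric with prescribed measure.

Liu \cite{Liu} settled the following case. Let $A$ be a totally
degenerate abelian variety of dimension $d$ over a field $k$ such as
$\mathbb{C}_p$. Its analytic space contains a real torus, the skeleton
$i_A:\dR^d/\Lambda\hookrightarrow A^{\ran}$ (cf.\ Section
\ref{sec_measure}).

\begin{theon}[Theorem \ref{theo_ncy}]
Let $L$ be an ample line bundle on $A$, and let $\mu=f\rd x$ be a measure
of total mass $\deg_L(A)$ on $\dR^d/\Lambda$, with $f$ positive and of
class $\sC^r$, $r\geq3$. Up to a scalar, $L$ carries exactly one
semi-positive metric with $c_1(L,\|\;\|)^{\wedge d}=(i_A)_*\mu$. This
metric is toric, and its Green function is of class $\sC^{r+1,\alpha}$
for all $\alpha\in[0,1)$.
\end{theon}

The proof in \cite{Liu} has three large inputs. The measure of a toric
metric is computed from Mumford's models and the intersection theory of
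toric varieties, following Gubler \cite{Gu}. The resulting real
Monge-Amp\`ere equation is solved by Yau's theorem. Uniqueness is the
theorem of Yuan and Zhang \cite{YZ}.

Later work has extended the statement. Burgos Gil, Gubler, Jell and
K\"unnemann \cite{BGJK} obtain continuous solutions for all abelian
varieties and all positive measures of the correct mass on the skeleton.
They compare complex, tropical and non-archimedean pluripotential theory,
and they too use the complex solution and \cite{YZ}. The comparison of
real and non-archimedean measures is generalized in \cite{Vi,GS}. The
variational method of Boucksom, Favre and Jonsson \cite{BFJ} treats more
general varieties, in residue characteristic zero. For the theorem above,
the shortest route through the literature that we know replaces Yau's
theorem by its real counterpart \cite{CY,De,Li} and keeps the other two
inputs.

Our proof needs none of the three. Beyond the foundations of analytic
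and formal geometry, we assume only the definition and formal properties
of Chambert-Loir's measure, the description of $L$ by a cocycle, and
linear elliptic theory. The inputs are replaced as follows.
\begin{itemize}
\item \emph{The measure.} The mass of a metric
$\frac1n\log\max_j|s_j|$ at a point can be read off from the sections that
are largest there (Lemma \ref{lem_mass}). We approximate a toric metric
using theta functions of which at most $d+1$ are largest at any point,
each through a single monomial. Every mass is then a determinant. No
Mumford model, toric variety or formula for $\deg_L(A)$ is needed.
\item \emph{The equation.} Two short applications of the maximum
principle give all the a priori estimates. For the third derivatives we
maximize one directional derivative, so that the equation is
differentiated in one direction only.
\item \emph{Uniqueness.} Lemma \ref{lem_mass} also gives the comparison
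principle. Comparing an arbitrary solution with toric perturbations of
ours reduces uniqueness to the surjectivity of the linearized operator,
which the existence proof has already provided. No Hodge index theorem or
integration by parts is needed.
\end{itemize}

Several ideas come from earlier work. Fubini-Study metrics are developed
systematically in \cite{BE}. Theta functions are tropicalized in
\cite{FRSS}. Closest to Section \ref{sec_measure} is the work of Goto
\cite{Go}, who approximates the metric with quadratic Green function by
Fubini-Study metrics of theta functions; we adapt the coefficients to a
general Green function and make them generic in order to compute the
measure. The passage from locality to the comparison and domination
principles is the classical one of Bedford-Taylor theory \cite{BT}, whose
non-archimedean version is developed in \cite{BFJ}. Theorem
\ref{theo_rma} is known \cite{CY,De,Li}. In our proof of it, the
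continuity method and the second order estimate follow Pogorelov
\cite{Po} and Yau. The third order estimate is a variant of Calabi's
\cite{Ca}, and the device of maximizing a form over unit vectors is
familiar in the geometry of submanifolds and affine spheres (e.g.\
\cite{Ro,Hi}).

\medskip
Throughout, $k$ is any algebraically closed field, complete for a
non-trivial non-archimedean absolute value, with valuation ring $k^\circ$
and residue field $\tk$. The group $\Gamma=\log|k^\times|$ is divisible
and dense in $\dR$. For a point $\xi$ of an analytic space, $\tH(\xi)$ is
the residue field of the valued field $\mathscr{H}(\xi)$. We also write
$|\;|$ for the Euclidean norm.

\section{Fubini-Study metrics}
\label{sec_fs}

In this section, $X$ is a smooth projective variety of dimension $d$ over
$k$ and $L$ is an ample line bundle on it. We compute the measure of a
Fubini-Study metric and deduce the comparison principle.

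\medskip
{\em Metrics and their measures.} We write a continuous metric on $L$ as
$\phi$, meaning that $\|s\|=|s|\re^{-\phi}$ in a local trivialization.
Maxima and convex combinations of metrics are metrics, and the difference
of two metrics is a continuous function on $X^{\ran}$. A metric is
\emph{semi-positive} if it is a uniform limit of metrics induced by
extensions of powers of $L$ to projective $k^\circ$-models of $X$ that are
nef on the special fibre. For such a metric, put
$\MA(\phi)=c_1(L,\|\;\|)^{\wedge d}$. We recall the definition and formal
properties of this measure (cf.\ \cite{Ch}, \cite[\S3]{Gu},
\cite[\S2.6]{GS}).
\begin{description}
\item[(M1)] Every formal model of $X$ is dominated by one with reduced
special fibre. If $n\phi$ is induced by a nef line bundle $\mathcal{L}$ on
a model of the latter kind, then
$\MA(\phi)=n^{-d}\sum_Y\deg_{\mathcal{L}}(Y)\,\delta_{\xi_Y}$. Here $Y$
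runs over the components of the special fibre, and $\xi_Y$ is the unique
point reducing to the generic point of $Y$. One has $\tH(\xi_Y)=\tk(Y)$
\cite[Proposition 2.4.4]{Be}.
\item[(M2)] The measure $\MA(\phi)$ is positive, has mass $\deg_L(X)$, and
is weakly continuous under uniform convergence of semi-positive metrics.
\item[(M3)] By multilinearity and positivity of the mixed measures,
$\MA((1-\epsilon)\phi+\epsilon\rho)\geq\epsilon^d\MA(\rho)$ for
semi-positive $\phi,\rho$ and rational $\epsilon\in[0,1]$.
\end{description}

A \emph{Fubini-Study metric} is one of the form
$\phi=\frac1n\log\max_j|s_j|$, where $s_0,\dots,s_N$ are sections of $L^n$
without common zero. It is semi-positive, since $n\phi$ is the pull-back of
the standard metric on $\mathcal{O}(1)$ under $s:X\to\dP^N$. The following
converse is standard (cf.\ \cite{BE}).

\begin{lem}\label{lem_dense}
Every semi-positive metric on $L$ is a uniform limit of Fubini-Study
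metrics.
\end{lem}
\begin{proof}
It suffices to treat the metric of a nef model $(\sX,\sL)$. Take $\sN$
ample on $\sX$, and $m\geq1$ such that $L^m\otimes\sN|_X^{-1}$ embeds $X$
in some $\dP^N$. On the closure of $X$ in $\sX\times\dP^N_{k^\circ}$, the
bundle $\sN'=\sN\boxtimes\mathcal{O}(1)$ is an ample extension of $L^m$.
For $j\geq1$ the bundle $\sL^j\otimes\sN'$ is ample on the special fibre,
hence ample. A power of it is globally generated, so it induces a
Fubini-Study metric on $L$. Let $j\to\infty$.
\end{proof}

{\em The mass at a point.} Let $\phi=\frac1n\log\max_j|s_j|$ and
$\xi\in X^{\ran}$. Divide $[s_0(\xi):\dots:s_N(\xi)]$ by a coordinate of
largest absolute value and reduce. This gives a point of
$\dP^N(\tH(\xi))$. Let $W_\xi$ be the Zariski closure of its image in
$\dP^N_{\tk}$.

\begin{lem}\label{lem_mass}
The measure $\MA(\phi)$ has finite support. Its mass at $\xi$ is
\[
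 n^{-d}\,[\tH(\xi):\tk(W_\xi)]\,\deg W_\xi
\]
if $\dim W_\xi=d$, and zero otherwise. In particular, this mass depends
only on $n$ and on those $s_j$ for which $|s_j(\xi)|$ is maximal.
\end{lem}
\begin{proof}
Choose a formal model with reduced special fibre on which $s$ extends to
a morphism to the formal projective space, and apply (M1) to
$s^*\mathcal{O}(1)$. The variety $W_\xi$ is the closure of the image under
$s$ of the reduction of $\xi$. If $\xi$ is none of the $\xi_Y$, its
reduction is not a generic point, so $\dim W_\xi<d$. If $\xi=\xi_Y$, then
$W_\xi=s(Y)$, and the assertion is the projection formula for
$Y\to s(Y)$. Finally, the non-maximal $s_j$ contribute only zero
coordinates.
\end{proof}

{\em Comparison and domination.} Let $\phi$ and $\psi$ now be any two
semi-positive metrics on $L$.

\begin{prop}\label{prop_comp}
For every continuous non-decreasing function $\eta:\dR\to\dR$,
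\[
 \int\eta(\psi-\phi)\MA(\psi)\leq\int\eta(\psi-\phi)\MA(\phi).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem_dense} and (M2), we may assume that both metrics are
Fubini-Study. Raising sections to powers, we may assume that they have
the same $n$. Put $u=\psi-\phi$, and let $t\in\Gamma$ avoid the finitely
many values of $u$ on the support of $\MA(\phi)$. The metric
$\max(\psi,\phi+t)$ is Fubini-Study, defined by the union of the two
families of sections, one of them rescaled. By Lemma \ref{lem_mass}, its
measure equals $\MA(\psi)$ on $\{u>t\}$ and $\MA(\phi)$ on $\{u<t\}$. Its
total mass is that of $\MA(\phi)$. Hence
\[
 \MA(\psi)\{u>t\}\leq\MA(\phi)\{u>t\}.
\]
Both sides are right-continuous in $t$, so this holds for all real $t$.
Integrate against $\rd\eta(t)$ and use the equality of the total masses.
\end{proof}

\begin{cor}\label{cor_dom}
If $\psi\geq\phi$ on the support of $\MA(\psi)$, then $\psi\geq\phi$ on
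$X^{\ran}$.
\end{cor}
\begin{proof}
Otherwise, for some $\delta>0$, the open set $U=\{\psi-\phi<-2\delta\}$ is
non-empty and hence contains a point $a\in X(k)$. Embed $X$ in $\dP^N$ by
sections $s_j$ of a power of $L$ so that $a=[1:0:\dots:0]$. The compact
sets $V_\sigma=\{\max_{j\geq1}|s_j|\leq\sigma|s_0|\}$ decrease to $\{a\}$
as $\sigma\to0$, so after rescaling $s_0$ we have $V_1\subset U$. Let
$\rho$ be the Fubini-Study metric of the $s_j$. The closure of $X$ in
$\dP^N_{k^\circ}$ has special fibre of pure dimension $d$. Take $\xi$
reducing to the generic point of a component through $[1:0:\dots:0]$.
Then $\xi\in V_1$ and $\dim W_\xi=d$, so $\MA(\rho)(U)>0$.

For small rational $\epsilon>0$, the metric
$\phi'=(1-\epsilon)\phi+\epsilon\rho$ satisfies $|\phi'-\phi|<\delta$, and
$\MA(\phi')(U)>0$ by (M3). The function $\min(\psi-\phi'+\delta,0)$ is
non-positive, vanishes on the support of $\MA(\psi)$, and is negative on
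$U$. This contradicts Proposition \ref{prop_comp} for $\phi'$ and $\psi$.
\end{proof}

\section{Theta functions and the measure of a toric metric}
\label{sec_measure}

In this section, we set up the uniformization of $(A,L)$ and apply Lemma
\ref{lem_mass} to theta functions.

\medskip
{\em The skeleton.} Let $T=\mathbb{G}_m^d$, with coordinates
$t_1,\dots,t_d$, and let $\tau=(-\log|t_j|)_j:T^{\ran}\to\dR^d$. That $A$
is totally degenerate means that $A^{\ran}=T^{\ran}/M$, where $\tau$ maps
the subgroup $M\subset T(k)$ isomorphically onto a full lattice
$\Lambda\subset\dR^d$. The quotient map is a local isomorphism. For
$x\in\dR^d$, let $i(x)\in\tau^{-1}(x)$ be the norm
$\sum a_mt^m\mapsto\max|a_m|\re^{-m\cdot x}$. The map $i$ descends to
$i_A:\dR^d/\Lambda\hookrightarrow A^{\ran}$.

Suppose that $x=\tau(a)$ with $a\in T(k)$, and put $y_j=t_j/a_j$. Then
$i(x)$ is the Gauss norm in the $y_j$. Thus it is the only point over $x$
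at which the residue classes $\tilde y_1,\dots,\tilde y_d$ are
algebraically independent over $\tk$, and
$\tH(i(x))=\tk(\tilde y_1,\dots,\tilde y_d)$.

\medskip
{\em Sections and Green functions.} A \emph{monomial} is a function
$ct^{-m}$ with $c\in k^\times$ and $m\in\dZ^d$; we call $m$ its
\emph{slope}. An ample line bundle $L$ on $A$ is given by a cocycle of
monomials $(Z_\gamma)_{\gamma\in M}$ (cf.\ \cite[\S2]{BL},
\cite[Chapter 6]{FP}). The sections of $L^n$ are the analytic functions on
$T^{\ran}$ that are invariant under the action
\[
 (\gamma*\theta)(t)=Z_\gamma(t)^n\,\theta(\gamma t)
\]
of $M$. For $\lambda=\tau(\gamma)$, one has
$-\log|Z_\gamma|=z_\lambda\circ\tau$ with
$z_\lambda(x)=z_\lambda(0)+B\lambda\cdot x$, where $B$ is a positive
definite symmetric matrix and $B\Lambda\subset\dZ^d$.

A \emph{Green function} is a continuous function $g$ on $\dR^d$ with
$g(x+\lambda)=g(x)+z_\lambda(x)$ for all $\lambda\in\Lambda$. It defines a
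\emph{toric} metric $g\circ\tau$ on $L$, by
$\|\theta\|=|\theta|\re^{-g\circ\tau}$. The cocycle relation shows that
$z_\lambda(0)-\frac12B\lambda\cdot\lambda$ is additive in $\lambda$. Hence
there is a quadratic polynomial $q$ with Hessian $B$ which is a Green
function, and the Green functions are the sums of $q$ and a continuous
$\Lambda$-periodic function.

\medskip
{\em The formula for the measure.} The following is the case of
\cite[Theorem 4.3]{Liu} that we need, together with semi-positivity.

\begin{theo}\label{theo_measure}
Let $g$ be a Green function of class $\sC^2$ with $D^2g>0$. Then
$g\circ\tau$ is a uniform limit of toric Fubini-Study metrics, hence
semi-positive, and
\[
 \MA(g\circ\tau)=(i_A)_*\left(d!\det D^2g\;\rd x\right).
\]
\end{theo}

\begin{proof}
{\em Step 1.} We choose one monomial of each slope. Fix $n\geq1$. For a
monomial $w=ct^{-m}$, we have $\log|w|=\ell_w\circ\tau$ with
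$\ell_w(x)=m\cdot x+\log|c|$. Put $\epsilon(w)=\min(ng-\ell_w)$. Being
periodic, $D^2g$ lies between two positive multiples of the identity.
Thus $\nabla g$ is a bi-Lipschitz diffeomorphism of $\dR^d$, and Taylor's
formula at the point where $n\nabla g=m$ gives
\begin{equation}\label{taylor}
 \frac{|m-n\nabla g(x)|^2}{Cn}\leq ng(x)-\ell_w(x)-\epsilon(w)
 \leq\frac{C\,|m-n\nabla g(x)|^2}{n},
\end{equation}
with $C$ depending only on $g$. The monomial $\gamma*w$ has slope
$m-nB\lambda$, and
\begin{equation}\label{shift}
 (ng-\ell_{\gamma*w})(x)=(ng-\ell_w)(x+\lambda).
\end{equation}
In particular, $\epsilon(\gamma*w)=\epsilon(w)$. For each of the finitely
many cosets of $nB\Lambda$ in $\dZ^d$, choose a monomial $w$ with slope in
that coset and $0<\epsilon(w)<1/n$. The $M$-orbits of these contain exactly
one monomial $w_m=c_mt^{-m}$ of each slope $m$. Write $\ell_m=\ell_{w_m}$
and
\[
 g_n=\frac1n\max_m\ell_m,\qquad S(x)=\{m\;|\;\ell_m(x)=ng_n(x)\}.
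\]
By \eqref{taylor}, the maximum is locally one of finitely many terms. By
\eqref{shift}, $g_n$ is a Green function and
$S(x+\lambda)=S(x)+nB\lambda$. Apply the upper bound in \eqref{taylor} to
a lattice point nearest to $n\nabla g(x)$, and then the lower bound to the
points of $S(x)$. With $R^2=C(Cd+1)$, we get
\begin{equation}\label{close}
 0\leq g-g_n\leq\frac{Cd+1}{n^2},\qquad
 |m-n\nabla g(x)|\leq R\quad\text{for }m\in S(x).
\end{equation}
From now on, $n$ is so large that all non-zero vectors of $nB\Lambda$ are
longer than $2R$. Then the elements of each $S(x)$ lie in distinct cosets.

\medskip
{\em Step 2.} We arrange that every $S(x)$ is affinely independent. It
suffices to consider $x$ in a bounded fundamental domain. By
\eqref{close}, only finitely many sets $S$ can then occur as $S(x)$,
whatever the coefficients chosen in Step 1. For each affinely dependent
one, fix a non-trivial relation $\sum_{m\in S}a_m=0$,
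$\sum_{m\in S}a_mm=0$. If $S=S(x)$, then
\[
 \sum_{m\in S}a_m\log|c_m|=\sum_{m\in S}a_m\ell_m(x)=0.
\]
We have one free parameter $\log|c|$ for each coset, ranging over a dense
subset of an interval. Since the elements of $S$ lie in distinct cosets,
this equation confines the parameters to an affine hyperplane. We choose
them outside these finitely many hyperplanes.

\medskip
{\em Step 3.} We compute the measure of $g_n\circ\tau$. For each coset
$J$, put $\theta_J=\sum_{m\in J}w_m$. The series converges on $T^{\ran}$ by
\eqref{taylor} and is $M$-invariant, so it is a section of $L^n$. Let
$\xi\in T^{\ran}$ and $x=\tau(\xi)$. The monomials of largest absolute
value at $\xi$ are the $w_m$ with $m\in S(x)$, and each $\theta_J$ contains
at most one of them. By the ultrametric inequality,
\[
 g_n\circ\tau=\frac1n\log\max_J|\theta_J|.
\]
Together with \eqref{close}, this proves the first assertion. For the same
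reason, the reduction of $[\theta_J(\xi)]_J$ is that of
$[w_m(\xi)]_{m\in S(x)}$, with zero coordinates added.

Now apply Lemma \ref{lem_mass}. If $S(x)$ has at most $d$ elements, then
$\dim W_\xi<d$. Otherwise $S(x)=\{m_0,\dots,m_d\}$, and the equations
$\ell_{m_0}(x)=\dots=\ell_{m_d}(x)$ force $x\in\Gamma^d=\tau(T(k))$. With
$y_j$ as above, the reduction has affine coordinates $\tilde y^{m_0-m_j}$,
$1\leq j\leq d$, up to factors in $\tk^\times$. These are algebraically
independent exactly when the $\tilde y_j$ are, that is, when $\xi=i(x)$.
In that case $W_\xi$ is a linear space, and $[\tH(\xi):\tk(W_\xi)]$ is the
index in $\dZ^d$ of the lattice spanned by the $m_0-m_j$. This index is
$d!\vol(\conv S(x))$. Writing $P_n(x)=\frac1n\conv S(x)$, we obtain
\begin{equation}\label{discrete}
 \MA(g_n\circ\tau)=d!\sum_{x\in\dR^d/\Lambda}\vol(P_n(x))\,\delta_{i_A(x)}.
\end{equation}

{\em Step 4.} We pass to the limit. The simplex $P_n(x)$ is the
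subdifferential of $g_n$ at $x$: it consists of the $p$ for which $x$
minimizes $x'\mapsto g_n(x')-p\cdot x'$. There are countably many such
simplices, and they cover $\dR^d$ because $g_n$ grows quadratically. If
$p$ is an interior point of $P_n(x)$, the minimizer is unique. Hence
almost every $p$ lies in $P_n(x)$ for exactly one $x=x_n(p)$. By
\eqref{close}, $|p-\nabla g(x_n(p))|\leq R/n$, so
$x_n\to(\nabla g)^{-1}$ uniformly. For $v$ continuous with compact support
in $\dR^d$, it follows that
\[
 \sum_x v(x)\vol(P_n(x))=\int v(x_n(p))\,\rd p\longrightarrow
 \int v\left((\nabla g)^{-1}(p)\right)\rd p=\int v\det D^2g\;\rd x.
\]
Every continuous function on $\dR^d/\Lambda$ is the sum of the
$\Lambda$-translates of such a $v$, so \eqref{discrete} and (M2) give the
formula.
\end{proof}

\begin{rem}\label{rem_toric}
In \cite{Liu}, the logarithm is normalized so that $\Gamma=\mathbb{Q}$.
Then $g_n$ is convex, and is affine with rational coefficients on the
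cells $\{x\;|\;m\in S(x)\}$, which are rational polytopes of diameter
$O(1/n)$ by \eqref{close}. Thus $g$ belongs to the class denoted there by
$\mathscr{G}_+(L)$.
\end{rem}

\section{A real Monge-Amp\`ere equation}
\label{sec_rma}

In this section, we solve the equation to which Theorem
\ref{theo_measure} leads:
\begin{equation}\label{rma}
 \log\det D^2g=F+c,\qquad D^2g>0.
\end{equation}
Here $F$ is a given periodic function, and the unknowns are a Green
function $g$ and a constant $c$.

\begin{theo}\label{theo_rma}
If $F\in\sC^r(\dR^d/\Lambda)$ with $r\geq3$, then \eqref{rma} has a
solution with $g$ of class $\sC^{r+1,\alpha}$ for all $\alpha\in[0,1)$.
\end{theo}

{\em Linear theory.} Subscripts on $g$ and $F$ now denote partial
derivatives. Let $g$ be a Green function of class $\sC^{2,1/2}$ with
$D^2g>0$. The linearization of $\log\det D^2$ at $g$ is
$\Delta_g=\sum g^{ij}\partial_i\partial_j$, where $(g^{ij})=(D^2g)^{-1}$.
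We use two standard consequences of the Schauder estimates
\cite[Chapter 6]{GT}.
\begin{description}
\item[(S1)] The map $(v,c)\mapsto\Delta_gv-c$ is an isomorphism
\[
 \{v\in\sC^{2,1/2}(\dR^d/\Lambda)\;|\;v(0)=0\}\times\dR\longrightarrow
 \sC^{0,1/2}(\dR^d/\Lambda).
\]
Indeed, it is Fredholm of index zero, because $\Delta_g$ is joined to the
Laplacian through elliptic operators. If $\Delta_gv=c$, then $c=0$ by
evaluation at the extrema of $v$, and $v=0$ by the strong maximum
principle.
\item[(S2)] If $g$ solves \eqref{rma} and $F\in\sC^{l,\alpha}$ with
$l\geq1$ and $0<\alpha<1$, then $g\in\sC^{l+2,\alpha}$. This follows by
applying the estimates to difference quotients of $g$
\cite[Lemma 17.16]{GT}.
\end{description}

{\em A priori estimates.} A linear change of coordinates alters
$\log\det D^2g$ by a constant, so for the rest of this section we may
assume that $D^2q=I$. In the next two lemmas, $F$ is smooth and $g=q+v$ is
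a smooth solution of \eqref{rma} with $v(0)=0$. The letter $C$ denotes
positive constants depending only on $\Lambda$ and on a bound for
$\|F\|_{\sC^3}$.

\begin{lem}\label{lem_c2}
We have $|c|\leq C$, $|v|\leq C$ and $C^{-1}I\leq D^2g\leq CI$.
\end{lem}
\begin{proof}
Evaluating \eqref{rma} at the extrema of $v$ gives $|c|\leq\max|F|$, so
$C^{-1}\leq\det D^2g\leq C$. If $v$ is maximal at $x_1$, then $D^2v>-I$
gives $v(x)\geq v(x_1)-\frac12|x-x_1|^2$. By periodicity, $|v|\leq C$.

Maximize $\log D^2g(x)[u,u]-v(x)$ over all $x$ and all unit vectors $u$.
After a rotation, we may assume that at the maximum $u$ is the first basis
vector $e_1$ and $D^2g$ is diagonal, with entries $h_1\geq\dots\geq h_d$.
At this point, differentiating \eqref{rma} twice gives
\[
 \Delta_gg_{11}=F_{11}+\sum_{i,j}\frac{g_{1ij}^2}{h_ih_j}
 \geq F_{11}+\sum_j\frac{g_{11j}^2}{h_1h_j},
\]
that is, $\Delta_g\log g_{11}\geq F_{11}/h_1$. Therefore
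\[
 0\geq\Delta_g(\log g_{11}-v)\geq\frac{F_{11}}{h_1}-d+\sum_j\frac1{h_j}.
\]
Since $h_1^d\geq\det D^2g\geq C^{-1}$, this bounds every $h_j$ from below.
The upper bound on the determinant then gives $h_1\leq C$. As $v$ is
bounded, $D^2g\leq CI$ everywhere, and the lower bound on the determinant
gives $D^2g\geq C^{-1}I$.
\end{proof}

\begin{lem}\label{lem_c3}
We have $|D^3g|\leq C$.
\end{lem}
\begin{proof}
Let $\kappa\geq0$ be the least number such that
\begin{equation}\label{cubic}
 D^3g(x)[u,u,u]\leq\kappa\,\left(D^2g(x)[u,u]\right)^{3/2}
 \qquad\text{for all }x,u\in\dR^d.
\end{equation}
By Lemma \ref{lem_c2} and polarization, it suffices to bound $\kappa$. By
periodicity, equality holds at some $(x_0,u_0)$ with
$D^2g(x_0)[u_0,u_0]=1$. Choose affine coordinates in which $x_0=0$,
$D^2g(0)=I$ and $u_0=e_1$. The derivatives $F_{11}$ and $F_{111}$ are still
bounded by $C$, because $u_0$ had bounded length in the old coordinates by
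Lemma \ref{lem_c2}.

Take $x=0$ and $u=e_1+su'$ in \eqref{cubic}, with $u'\perp e_1$, and expand
to second order in $s$. We find that $e_1$ is an eigenvector of the matrix
$(g_{1ij}(0))$ with eigenvalue $\kappa$, and that the eigenvalues on
$e_1^\perp$ are at most $\kappa/2$. After a rotation fixing $e_1$, this
matrix is diagonal, with entries $\kappa_1=\kappa$ and
$\kappa_2,\dots,\kappa_d\leq\kappa$. Differentiating \eqref{rma} two and
three times along $e_1$ gives, at $0$,
\begin{equation}\label{diff}
 \sum_jg_{11jj}=F_{11}+\sum_j\kappa_j^2,\qquad
 \sum_j\left(g_{111jj}-3\kappa_jg_{11jj}\right)=F_{111}-2\sum_j\kappa_j^3.
\end{equation}

For each $j$, restrict \eqref{cubic} to the line $x=se_j$,
$u=e_1-\frac s2\kappa_je_j$. With all coefficients evaluated at $0$, we have
\begin{align*}
 D^2g(x)[u,u]&=1+\tfrac{s^2}2\left(g_{11jj}-\tfrac32\kappa_j^2\right)+O(s^3),\\
 D^3g(x)[u,u,u]&=\kappa+s\left(g_{111j}-\tfrac32\kappa_jg_{11j}\right)
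 +\tfrac{s^2}2\left(g_{111jj}-3\kappa_jg_{11jj}+\tfrac32\kappa_j^3\right)+O(s^3).
\end{align*}
The first line has no linear term because $g_{11j}=\kappa_j\delta_{1j}$.
Since \eqref{cubic} is an equality at $s=0$, the second derivatives of its
two sides satisfy
\[
 g_{111jj}-3\kappa_jg_{11jj}+\tfrac32\kappa_j^3
 \leq\tfrac32\kappa\left(g_{11jj}-\tfrac32\kappa_j^2\right).
\]
Sum over $j$ and use \eqref{diff}. The fourth and fifth derivatives of $g$
disappear, leaving
\[
 \tfrac32\kappa F_{11}-F_{111}\geq
 \sum_j\kappa_j^2\left(\tfrac34\kappa-\tfrac12\kappa_j\right)\geq\tfrac14\kappa^3.
\]
Hence $\kappa\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_rma}]
Suppose first that $F$ is smooth. Consider the set of $t\in[0,1]$ for which
\eqref{rma}, with $tF$ in place of $F$, has a solution of class
$\sC^{2,1/2}$. It contains $0$, with $g=q$. It is open by (S1) and the
implicit function theorem. The solutions are smooth by (S2), so the two
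lemmas bound $(v,c)$ in $\sC^3\times\dR$ and keep $D^2g\geq C^{-1}I$. By the
Arzel\`a-Ascoli theorem the set is closed, and so it contains $1$.

For $F\in\sC^r$, solve the equation for mollifications of $F$, which are
bounded in $\sC^3$. The same bounds give a subsequence of solutions
converging in $\sC^{2,1/2}$ to a solution for $F$. Since
$F\in\sC^{r-1,\alpha}$ for all $\alpha<1$, (S2) gives the stated
regularity.
\end{proof}

\section{The Calabi-Yau theorem}
\label{sec_cy}

In this section, we prove \cite[Theorem 5.2]{Liu}. The condition on the
total mass, which is stated in the introduction of that paper, is
necessary by (M2).

\begin{theo}[\textbf{Non-archimedean Calabi-Yau}]\label{theo_ncy}
Let $A$ be a totally degenerate abelian variety of dimension $d$ over $k$,
with an ample line bundle $L$. Let $\mu=f\rd x$ have total mass
$\deg_L(A)$, where $f\in\sC^r(\dR^d/\Lambda)$ is positive and $r\geq3$.
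Then $L$ has a semi-positive metric $\phi$ with $\MA(\phi)=(i_A)_*\mu$, and
every semi-positive metric with this measure differs from $\phi$ by a
constant. Moreover, $\phi=g\circ\tau$ for a Green function
$g\in\mathscr{G}_+(L)$ of class $\sC^{r+1,\alpha}$ for all
$\alpha\in[0,1)$. If $f$ is smooth, so is $g$.
\end{theo}

\begin{proof}
{\em Step 1.} We construct $\phi$. Let $(g,c)$ be given by Theorem
\ref{theo_rma} for $F=\log(f/d!)$. By Theorem \ref{theo_measure}, the
metric $\phi=g\circ\tau$ is semi-positive and
$\MA(\phi)=\re^c(i_A)_*\mu$. Comparing total masses gives $c=0$. The
remaining properties of $g$ follow from Remark \ref{rem_toric} and (S2).

\medskip
{\em Step 2.} Let $\psi$ be any semi-positive metric, toric or not, with
$\MA(\psi)=(i_A)_*\mu$. Put $u=(\psi-\phi)\circ i_A$, and add a constant to
$\psi$ so that $\int u\,\rd\mu=0$. We show that $u=0$.

Let $v\in\sC^{2,1/2}(\dR^d/\Lambda)$. For small $\epsilon$ of either sign,
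Theorem \ref{theo_measure} applies to $g+\epsilon v$. Proposition
\ref{prop_comp}, for the metrics $(g+\epsilon v)\circ\tau$ and $\psi$ and
for $\eta(t)=t$, gives
\[
 0\leq d!\int_{\dR^d/\Lambda}(u-\epsilon v)
 \left(\det D^2(g+\epsilon v)-\det D^2g\right)\rd x
 =\epsilon\int u\,\Delta_gv\;\rd\mu+O(\epsilon^2).
\]
Hence $u$ is orthogonal in $L^2(\mu)$ to every $\Delta_gv$, as well as to
the constants. By (S1), it is orthogonal to all of
$\sC^{0,1/2}(\dR^d/\Lambda)$. As $u$ is continuous and $f>0$, we get $u=0$.

\medskip
{\em Step 3.} The metrics $\phi$ and $\psi$ now agree on the skeleton,
which supports both of their measures. Corollary \ref{cor_dom}, applied in
both directions, gives $\psi=\phi$ on $A^{\ran}$.
\end{proof}

\begin{rem}
Step 2 is short because one of the two solutions is regular and strictly
convex, and so can be perturbed in both directions. The argument gives
uniqueness among all semi-positive metrics for the measures of Theorem
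\ref{theo_ncy}. It does not recover the results of \cite{YZ} or
\cite{BGJK} for arbitrary measures.
\end{rem}

\begin{thebibliography}{BGJK}
\small

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry
over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology 30 (1991), 653--698.

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, \emph{Spaces of norms,
determinant of cohomology and Fekete points in non-Archimedean geometry},
Adv. Math. 378 (2021), 107501.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Solution to a
non-Archimedean Monge-Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015),
617--667.

\bibitem[BGJK]{BGJK} J. I. Burgos Gil, W. Gubler, P. Jell and
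K. K\"unnemann, \emph{Pluripotential theory for tropical toric varieties
and non-archimedean Monge-Amp\`ere equations}, arXiv:2102.07392.

\bibitem[Ca]{Ca} E. Calabi, \emph{Improper affine hyperspheres of convex
type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J.
5 (1958), 105--126.

\bibitem[Ch]{Ch} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur
les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006), 215--235.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{The real Monge-Amp\`ere
equation and affine flat structures}, Proc. 1980 Beijing Symposium on
Differential Geometry and Differential Equations (1982), 339--370.

\bibitem[De]{De} P. Delano\"e, \emph{Remarques sur les vari\'et\'es
localement hessiennes}, Osaka J. Math. 26 (1989), 65--69.

\bibitem[FRSS]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto,
\emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018),
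891--914.

\bibitem[FP]{FP} J. Fresnel and M. van der Put, \emph{Rigid analytic
geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Go]{Go} K. Goto, \emph{Non-Archimedean balanced metrics and their
application to totally degenerate abelian varieties}, arXiv:2606.15758.

\bibitem[Gu]{Gu} W. Gubler, \emph{Tropical varieties for non-archimedean
analytic spaces}, Invent. Math. 169 (2007), 321--376.

\bibitem[GS]{GS} W. Gubler and S. Stadl\"oder, \emph{Monge-Amp\`ere measures
for toric metrics on abelian varieties}, arXiv:2204.12179.

\bibitem[Hi]{Hi} R. Hildebrand, \emph{Canonical barriers on convex cones},
Math. Oper. Res. 39 (2014), 841--850.

\bibitem[Li]{Li} Y. Y. Li, \emph{Some existence results for fully nonlinear
elliptic equations of Monge-Amp\`ere type}, Comm. Pure Appl. Math. 43
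(1990), 233--271.

\bibitem[Liu]{Liu} Y. Liu, \emph{A non-archimedean analogue of the
Calabi-Yau theorem for totally degenerate abelian varieties},
J. Differential Geom. 89 (2011), 87--110. Statements are numbered as in
arXiv:1006.2852.

\bibitem[Po]{Po} A. V. Pogorelov, \emph{The Minkowski multidimensional
problem}, Winston, 1978.

\bibitem[Ro]{Ro} A. Ros, \emph{Positively curved Kaehler submanifolds},
Proc. Amer. Math. Soc. 93 (1985), 329--331.

\bibitem[Vi]{Vi} C. Vilsmeier, \emph{A comparison of the real and
non-archimedean Monge-Amp\`ere operator}, arXiv:1912.06220.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure
Appl. Math. 31 (1978), 339--411.

\bibitem[YZ]{YZ} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index
theorem for adelic line bundles}, Math. Ann. 367 (2017), 1123--1171.

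\end{thebibliography}

\end{document}
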